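\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Contact matrix in dense quantum systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The contact matrix was introduced for dilute gases, on the basis of a factorised form of the wavefunction at short distance. We prove that particles with a hard core need neither diluteness nor factorisation. For bosons or fermions with a smooth, strictly convex core and a short-range outer interaction of either sign, an exactly defined contact matrix fixes an anisotropic $k^{-6}$ tail of the momentum distribution at every density and temperature. The error per unit volume is bounded independently of the system size. In each direction, the coefficient of the tail equals the derivative of the grand potential with respect to the extent of the core in that direction, so that off-diagonal contacts of all partial waves enter an adiabatic relation. We also determine the interference fringes of the tail and the exact relation between the contact matrix and a pair condensate.
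\end{abstract}

\maketitle

Tan's relations tie the large-momentum tail of a quantum gas to a derivative of its energy through a single number, the contact \cite{Tan,BP,WC}. They rest on a separation of scales. The range $r_0$ of the force must be small compared with the particle spacing $k_F^{-1}$, so that two nearby particles can be treated as if they were alone. In a liquid or a solid, $k_Fr_0\sim1$, and it is not obvious that any such relation survives.

Zhang, He and Zhou showed that the contact of a dilute system is in general a matrix in angular momentum space, whose off-diagonal elements shape the momentum distribution at $k_F\ll k\ll r_0^{-1}$ \cite{ZHZ}. Yoshida and Ueda independently introduced its $p$-wave block and derived an adiabatic theorem for it in a two-channel model \cite{YU}. Contact matrices are also used for nuclei \cite{WBB,WB}, where subleading corrections have been added \cite{WLG}, and contacts have been defined for helium clusters and dipolar gases \cite{BVB,HZ}. For finite-range forces, these treatments start from an assumed short-distance factorisation. For hard spheres, Fierz related the pressure to the pair density near contact \cite{Fierz}. Their momentum distribution has been computed variationally \cite{MPF}, and the Bogoliubov form has recently been proved in the dilute limit \cite{OAI}. Tails that hold at any density are known in one dimension \cite{OD} and for Coulomb forces \cite{Coulomb}. We know of no relation between the tail and the thermodynamics of a dense three-dimensional hard-core system.

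In this Letter, we establish such a relation directly from the many-body Schr\"odinger equation. First, the contact matrix has an exact definition at any density, and it controls the momentum tail with an error that is uniform in the thermodynamic limit. Second, the full angular dependence of the tail is a thermodynamic derivative. Third, the mean-field link between the contact matrix and superfluid order found in \cite{ZHZ} has an exact counterpart. Complete proofs are given in the supplementary materials.

We consider identical single-component bosons or fermions and set $\hbar^2/2M=1$. The wavefunction vanishes whenever a relative coordinate ${\bf r}_{ij}={\bf r}_i-{\bf r}_j$ lies in the core $K$. This is a convex body with $K=-K$, a smooth boundary and Gauss curvature $\kappa>0$. Outside the cores,
\begin{equation}
H=\sum_i\left[-\nabla_i^2+U({\bf r}_i)\right]+\sum_{i<j}v({\bf r}_{ij}).
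\end{equation}
The outer potential $v$ is real, even and continuously differentiable, and obeys $|v|+r|\nabla v|\le b\,r^{-4}$ outside $K/2$. It may be anisotropic, attractive or resonant, and may have a van der Waals tail. The trap is $U=\sum_a\omega_a^2x_a^2$ with $0<\omega_a\le1$. Its volume is $V=(\omega_1\omega_2\omega_3)^{-1}$, and the thermodynamic limit is $V\to\infty$. Brackets $\langle\cdot\rangle$ denote the grand-canonical average over eigenstates $\Psi$ at any chemical potential $\mu$ and any temperature $T\ge0$. At $T=0$, any ground state of $H-\mu N$ is allowed. Constants in $O(\cdot)$ depend on $K$, $b$, $\mu$ and $T$, but never on the $\omega_a$.

Let ${\bf r}(\hat{\bf n})$ be the point of the core surface with outward normal $\hat{\bf n}$. The support function $h(\hat{\bf n})=\hat{\bf n}\cdot{\bf r}(\hat{\bf n})$ measures how far the core extends along $\hat{\bf n}$. When particles 1 and 2 touch, $\Psi$ vanishes but its slope
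\begin{equation}
s(\hat{\bf n};{\bf R})=\hat{\bf n}\cdot\nabla_{{\bf r}_{12}}\Psi\big|_{{\bf r}_{12}={\bf r}(\hat{\bf n})}
\end{equation}
in general does not. Here ${\bf R}$ collects the centre of mass of the pair and all other coordinates. We expand $\kappa^{-1/2}s=\sum_\alpha Y_\alpha(\hat{\bf n})G_\alpha({\bf R})$ in spherical harmonics, $\alpha=(l,m)$, and define
\begin{align}
C_{\alpha\beta}&=8\pi^2\Big\langle N(N-1)\int d{\bf R}\,G_\alpha^*G_\beta\Big\rangle,\label{C}\\
\mathcal C(\hat{\bf n})&=\sum_{\alpha\beta}C_{\alpha\beta}\,Y^*_\alpha(\hat{\bf n})Y_\beta(\hat{\bf n}).
\end{align}
No approximation is involved. We prove that the slope is square integrable and that ${\rm Tr}\,C=O(V)$.

This matrix extends the dilute one. For spheres with $h=a$ and $v=0$, the zero-energy radial functions used in \cite{ZHZ} are $(2l-1)!!\,(r^{-l-1}-r^la^{-2l-1})$. Whenever the factorised form of \cite{ZHZ} applies, differentiating it at $r=a$ gives
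\begin{equation}
C_{lm,l'm'}=\frac{(2l+1)!!\,(2l'+1)!!}{2\,a^{l+l'+2}}\,C^{\rm dilute}_{lm,l'm'}.
\end{equation}

We now turn to the momentum distribution $n({\bf k})$, normalised to $\int n\,d{\bf k}/(2\pi)^3=\langle N\rangle$. Our main result concerns the real part of the integrated one-body density matrix, $\gamma({\bf z})=\int n({\bf k})\cos({\bf k}\cdot{\bf z})\,d{\bf k}/(2\pi)^3$. For all ${\bf z}$,
\begin{equation}\label{cusp}
\begin{split}
\gamma({\bf z})={}&\langle N\rangle-\frac12\int\frac{d{\bf k}}{(2\pi)^3}\,n({\bf k})({\bf k}\cdot{\bf z})^2\\
&+\frac1{96\pi^2}\int d\hat{\bf n}\,\mathcal C(\hat{\bf n})\,|{\bf z}\cdot\hat{\bf n}|^3+O(Vz^{7/2}).
\end{split}
\end{equation}
It follows that, for every smooth even function $f$ with compact support away from the origin,
\begin{equation}\label{tail}
\int d{\bf k}\,f\Big(\frac{\bf k}\Lambda\Big)\Big[n({\bf k})-\frac{\mathcal C(\hat{\bf k})}{k^6}\Big]=O(V\Lambda^{-7/2}),
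\end{equation}
with a constant that also depends on $f$. The subtracted term scales as $\Lambda^{-3}$, so the error is smaller by a factor $\Lambda^{-1/2}$. No assumption is made about the phase of the system.

The mechanism is geometric, as in Porod's law for scattering from sharp interfaces \cite{Porod}. The gradient of $\Psi$ jumps at the core, and a large momentum ${\bf k}$ picks out the two points of the surface whose normals are $\pm\hat{\bf k}$. A third particle spoils this picture only if it lies within a gap $\delta\sim1/k$ of touching as well. We show that such configurations carry a contact of at most $O(V\delta^{1/2})$, even in a dense system. The small parameter is thus the resolution of the probe, and not the density.

The two points also interfere, which produces fringes that Eq.~(\ref{tail}) averages out. Define
\begin{equation}
\mathcal D(\hat{\bf n})=\frac{8\pi^2}{\kappa}\Big\langle N(N-1)\int d{\bf R}\,s^*(\hat{\bf n};{\bf R})\,s(\hat{\bf n};{\bf R}')\Big\rangle,
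\end{equation}
where ${\bf R}'$ is ${\bf R}$ with the centre of mass of the pair shifted by $-{\bf r}(\hat{\bf n})$. For every fixed trap,
\begin{equation}\label{fringe}
k^6n({\bf k})=\mathcal C(\hat{\bf k})\mp{\rm Re}\big[\mathcal D(\hat{\bf k})e^{2ikh(\hat{\bf k})}\big]+\rho({\bf k}),
\end{equation}
with the upper sign for bosons. The remainder vanishes in the mean: $\Lambda^{-1}\int_0^\Lambda dk\int d\hat{\bf k}\,|\rho|\to0$ as $\Lambda\to\infty$. The visibility $|\mathcal D|/\mathcal C\le1$ therefore measures the coherence of a touching pair over one core diameter. Related fringes arise from the walls of a one-dimensional box \cite{box}.

The same matrix governs the response to a change of the core. Let $h\to h+\epsilon\phi$, with $\phi$ smooth and even, at fixed $v$, $U$, $\mu$ and $T$. For $T>0$, and for a nondegenerate ground state, the grand potential $\Omega$ satisfies
\begin{equation}\label{adia}
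\frac{d\Omega}{d\epsilon}\Big|_{0}=\frac1{8\pi^2}\sum_{\alpha\beta}C_{\alpha\beta}\int d\hat{\bf n}\,Y_\alpha^*\,\phi\,Y_\beta .
\end{equation}
This is Hadamard's formula \cite{Henry}, which we prove here for the non-smooth configuration space of $N$ cores. Combining it with Eq.~(\ref{tail}) and restoring units gives
\begin{equation}\label{main}
\overline{k^6n({\bf k})}\ \longrightarrow\ \frac{16\pi^2M}{\hbar^2}\,\frac{\delta\Omega}{\delta h(\hat{\bf k})},
\end{equation}
where the bar denotes the average in Eq.~(\ref{tail}). There is one Tan relation for every direction, and its coefficient is independent of the core, the outer force and the statistics. In \cite{ZHZ}, off-diagonal contacts were left outside the adiabatic relations. Here a deformation $\phi\propto{\rm Re}\,Y_{22}$, for example, couples only to the elements with $m-m'=\pm2$, in all partial waves at once.

Two special cases are instructive. For pure hard spheres, choosing $\phi=h$ and rescaling lengths gives $a\,{\rm Tr}\,C=16\pi^2(E_{\rm trap}-E_{\rm kin})$. The angle-averaged tail is then fixed by the size of the cloud and its kinetic energy. As a formal check, take the dilute Bose energy $4\pi aN\varrho$ at density $\varrho$, and $\mathcal D=\mathcal C$. Eqs.~(\ref{fringe}) and (\ref{adia}) give $n=16\pi^2N\varrho\sin^2(ka)/k^6$, which reduces to Tan's tail at $ka\ll1$.

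The proofs of Eqs.~(\ref{tail}) and (\ref{adia}) use the dimension only through numerical factors. In two dimensions, $8\pi^2$ is replaced by $4\pi$ in Eqs.~(\ref{C}) and (\ref{adia}), and $k^{-6}$ by $k^{-5}$.

We next consider superfluid order. Let $N_\nu$ and $\varphi_\nu$ be the eigenvalues and eigenfunctions of the two-body density matrix, with $\sum_\nu N_\nu=\langle N(N-1)\rangle$. Let $\Delta_{\nu\alpha}({\bf R}_c)$ be the harmonic coefficients of $(8\pi^2N_\nu/\kappa)^{1/2}$ times the slope of $\varphi_\nu$ at the core, for a pair centred at ${\bf R}_c$. Then
\begin{equation}\label{gap}
C_{\alpha\beta}=\sum_\nu\int d{\bf R}_c\,\Delta^*_{\nu\alpha}\Delta_{\nu\beta}.
\end{equation}
A pair condensate is a term with macroscopic $N_\nu$ \cite{Yang}. The BCS relation $C_{\alpha\beta}\propto\Delta_\alpha^*\Delta_\beta$ of \cite{ZHZ} has the form of this term alone. Every other term is a positive semidefinite matrix. In the exact state, the tail therefore bounds the condensate from above in each direction, $\mathcal C(\hat{\bf k})\ge\int d{\bf R}_c|\sum_\alpha\Delta_{\nu\alpha}Y_\alpha(\hat{\bf k})|^2$.

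The scope of these results should be stated. They concern momenta beyond the inverse core size. Our error bound is not informative in the window $k_F\ll k\ll r_0^{-1}$ of \cite{ZHZ}, which exists only in a dilute system. The hard core is essential, and for a wall of finite thickness one expects the tail to end at the inverse thickness. Dipolar $r^{-3}$ forces are not covered. Uniformity in $V$ is proved for Eqs.~(\ref{cusp}) and (\ref{tail}), but not for the remainder in Eq.~(\ref{fringe}).

We have shown that the contact matrix, and its link between momentum tails and thermodynamics, persist at all densities when the particles have a hard core. Eq.~(\ref{main}) also provides a parameter-free test for calculations of dense quantum fluids and solids.

\onecolumngrid
\vspace{0.2in}
\centerline{\bf Supplementary Materials}
\vspace{0.1in}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

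We first bound the second derivatives of an eigenstate and analyse the jumps of its gradient. We then make these bounds uniform in $V$, and derive Eqs.~(\ref{cusp}), (\ref{tail}), (\ref{fringe}), (\ref{adia}) and (\ref{gap}).

\vspace{0.15in}
{\bf Notation and energy bounds}

Write $X=({\bf r}_1,\dots,{\bf r}_N)$, let $|\cdot|_K$ be the norm with unit ball $K$, and let $D=\{X:|{\bf r}_{ij}|_K>1\text{ for all }i<j\}$. The total potential is $W$, and $\mathcal H=H-\mu N$. The symbol $\lesssim$ hides constants that depend only on $K,b,\mu,T$. Functions on $D$ are extended by zero. Dilations $X\to\lambda X$ with $\lambda>1$ map $\overline D$ into $D$, so every $H^1$ function that vanishes off $D$ belongs to the Dirichlet form domain $H_0^1(D)$. The surface element of the core is $dS=d\hat{\bf n}/\kappa$.

On $D$ the sets ${\bf r}_i+K/2$ are disjoint, which has three consequences. A region of diameter $O(1)$ holds $O(1)$ particles. For each $i$, the sum of $|v|+r|\nabla v|$ over all partners is $O(1)$. A region $\{U\le O(1)\}$ holds $O(V)$ particles. With $\mathcal Q=\sum_i[-\nabla_i^2+U({\bf r}_i)+1]$, it follows that
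\begin{equation}\label{Q}
2\mathcal H-\mathcal Q\ge\sum_i[U({\bf r}_i)-O(1)]\ge-O(V).
\end{equation}
At $T=0$, comparison with the vacuum gives $\langle\mathcal H\rangle\le0$. At $T>0$, let $\Xi(T)={\rm Tr}\,e^{-\mathcal H/T}\ge1$. Jensen's inequality gives $\langle\mathcal H\rangle\le2T\ln\Xi(2T)$. By Eq.~(\ref{Q}), $\ln\Xi(2T)\le O(V)+\ln{\rm Tr}\,e^{-\mathcal Q/4T}$. The last trace is at most that of an ideal trapped gas, whose logarithm is $O(V)$. Hence, in both cases,
\begin{equation}\label{QV}
\langle\mathcal Q\rangle\lesssim V .
\end{equation}

\vspace{0.15in}
{\bf Second derivatives of an eigenstate}

Let $H\Psi=E\Psi$, $\|\Psi\|=1$ and $Q_\Psi=(\Psi,\mathcal Q\Psi)$. We claim that $\Psi\in H^2(D)$ and
\begin{equation}\label{hess}
\int_D\Big[|{\rm Hess}\,\Psi|^2+(W-E)|\nabla\Psi|^2\Big]\lesssim Q_\Psi .
\end{equation}
We follow the usual approach to domains with an exterior ball condition \cite{Grisvard,Adolfsson}, with a smoothing that keeps the constants independent of $N$.

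Put $F=\sum_{i<j}|{\bf r}_{ij}|_K^{-p}$ and $D_p=\{F<1\}$. These domains increase to $D$ as $p\to\infty$. Since $X\cdot\nabla F=-pF$, the boundary of $D_p$ is smooth, and its outward normal $\nu=\nabla F/|\nabla F|$ satisfies $X\cdot\nu=-p/|\nabla F|$. For compactly supported $w\in H^2(D_p)\cap H^1_0(D_p)$, the identities of Reilly (see \cite{Grisvard}, Theorem 3.1.1.1) and Rellich read
\begin{align}
\|{\rm Hess}\,w\|^2&=\|\nabla^2w\|^2-\int_{\partial D_p}({\rm div}\,\nu)\,|\partial_\nu w|^2,\\
\int_{\partial D_p}|X\cdot\nu|\,|\partial_\nu w|^2&=(3N-2)\|\nabla w\|^2-2\,{\rm Re}\int(X\cdot\nabla w^*)\nabla^2w\equiv\mathcal R(w).
\end{align}
For $d=|{\bf r}_{ij}|_K$ we have ${\rm Hess}\,d^{-p}\ge-p\,d^{-p-1}{\rm Hess}\,d$. The matrix ${\rm Hess}\,d$ is positive semidefinite, and its trace is at most a constant $c_K$ when $d\ge1$. Taking the trace over the tangent space and using $F=1$ gives $|\nabla F|\,{\rm div}\,\nu\ge-c_Kp$, that is, ${\rm div}\,\nu\ge-c_K|X\cdot\nu|$. Therefore
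\begin{equation}\label{RR}
\|{\rm Hess}\,w\|^2\le\|\nabla^2w\|^2+c_K\mathcal R(w),
\end{equation}
with $c_K$ independent of $p$ and $N$.

Now let $w\in H^1_0(D)$ have bounded support and $\nabla^2w\in L^2(D)$. Its $H^1$-orthogonal projection $w_p$ onto $H_0^1(D_p)$ solves $(1-\nabla^2)w_p=(1-\nabla^2)w$ in $D_p$. Thus $w_p\to w$ in $H^1$ and $1_{D_p}\nabla^2w_p\to\nabla^2w$ in $L^2(D)$. Choose $\zeta\in C_c^\infty$ equal to one near the support of $w$. By boundary regularity, Eq.~(\ref{RR}) applies to $\zeta w_p$. The right side converges and the left side is lower semicontinuous, so Eq.~(\ref{RR}) holds for $w$ on $D$. Since $\Psi$ and $\nabla\Psi$ decay exponentially in $L^2$ \cite{Agmon}, a cutoff at large $|X|$ extends it to $w=\Psi$.

Using $\nabla^2\Psi=(W-E)\Psi$ and integrating by parts, we find
\begin{align}
\mathcal R(\Psi)&=(\Psi,X\cdot\nabla W\,\Psi)-2\|\nabla\Psi\|^2,\\
\|\nabla^2\Psi\|^2&=-\int(W-E)|\nabla\Psi|^2-{\rm Re}\int\Psi^*\nabla W\cdot\nabla\Psi .
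\end{align}
Both $|X\cdot\nabla W|$ and $|\nabla W|^2$ are $\lesssim\sum_i[1+U({\bf r}_i)]$. This proves Eq.~(\ref{hess}).

\vspace{0.15in}
{\bf Jumps of the gradient}

Let ${\bf u}=\nabla_1\Psi$. Derivatives of ${\bf u}$ will mean those taken inside $D$. The key fact is that ${\bf u}$ does not jump where two other particles touch. Indeed, on a compact subset of $D'=\{|{\bf r}_{1j}|_K>1\text{ for all }j\ge2\}$, a small shift of ${\bf r}_1$ never crosses $\partial D$. The difference quotients of $\Psi$ in ${\bf r}_1$ therefore converge in $H^1$ there, and ${\bf u}\in H^1(D')$.

Choose smooth $\chi,\eta$ with $\chi^2+\eta^2=1$, $\chi=1$ on $2K$ and $\chi=0$ off $3K$. Write $\chi_j=\chi({\bf r}_{1j})$, $\eta_j=\eta({\bf r}_{1j})$, and define
\begin{equation}
A_\Psi=N\Big(\|{\bf u}\|^2+\|\nabla_1{\bf u}\|^2+\sum_{j\ge2}\|\nabla_j(\chi_j{\bf u})\|^2\Big).
\end{equation}
By Eq.~(\ref{hess}) and permutation symmetry, $A_\Psi\lesssim(|E|+N)^2$. In particular, $\langle A_\Psi\rangle$ and $\langle NA_\Psi\rangle$ are finite for each trap.

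For $1\le\lambda\le2$, let ${\bf u}_j(\lambda)$ be the restriction of ${\bf u}$ to ${\bf r}_{1j}=\lambda{\bf r}$ with ${\bf r}\in\partial K$. Tangential derivatives vanish on the core, so ${\bf u}_j(1)=\hat{\bf n}s_j$, where $s_j$ is the slope for the pair $(1,j)$. Fix all particles except $j$. As a function of ${\bf r}_j$, ${\bf u}$ is $H^1$ outside a single core, however crowded the configuration is. The trace inequality on a shell gives
\begin{equation}\label{tr}
\int_{\partial K}dS\,|{\bf u}_j(\lambda)|^2\lesssim\int_{1<|{\bf r}_{1j}|_K<2}d{\bf r}_j\,\big(|{\bf u}|^2+|{\bf u}||\nabla_j{\bf u}|\big).
\end{equation}
For $\delta\le1$, let $\mathcal N_\delta$ be the number of $j$ with $|{\bf r}_{1j}|_K<1+\delta$, and let $\mathcal N^{(j)}_\delta$ be the same number with particle $j$ omitted. Then
\begin{equation}\label{abc}
N\sum_j\sup_\lambda\|{\bf u}_j(\lambda)\|^2\lesssim A_\Psi,\qquad
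N\int\mathcal N_\delta|{\bf u}|^2\lesssim\delta A_\Psi,\qquad
N\sum_j\int\mathcal N_\delta^{(j)}|s_j|^2\lesssim\delta^{1/2}A_\Psi .
\end{equation}
The first bound is Eq.~(\ref{tr}) integrated and summed over $j$, since only $O(1)$ particles lie in the shell. The second follows by integrating over $1<\lambda<1+\delta$. For the third, multiply Eq.~(\ref{tr}) by $\mathcal N_\delta^{(j)}$, which does not depend on ${\bf r}_j$, and use the Cauchy--Schwarz inequality with the second bound.

Let ${\bf e},{\bf e}'$ be unit vectors, $w={\bf e}'\cdot{\bf u}$, and let $T_t$ shift ${\bf r}_1$ by $t{\bf e}$. For $0<t\le t_0$, with $t_0$ depending only on $K$, we claim
\begin{equation}\label{jump}
N\|(T_t-1)w\|^2=tN\sum_j\int dS\,d{\bf r}_2\cdots d{\bf r}_N\,|{\bf e}\cdot\hat{\bf n}|\,|{\bf e}'\cdot\hat{\bf n}|^2|s_j|^2+O(t^{3/2}A_\Psi).
\end{equation}
On almost every line ${\bf r}_1={\bf y}+\tau{\bf e}$, the function $w$ is piecewise $H^1$. It has jumps $J_i$ at the points $\tau_i$ where the line meets a core surface, with $|J_i|=|{\bf e}'\cdot\hat{\bf n}||s_j|$. Hence
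\begin{equation}
w(\tau+t)-w(\tau)=\int_\tau^{\tau+t}w'+\sum_iJ_i\,1_{\{\tau<\tau_i<\tau+t\}}.
\end{equation}
The first term has squared norm at most $t^2A_\Psi/N$. The square of the second, integrated over $\tau$, equals $t\sum_i|J_i|^2$ up to an error of at most
\begin{equation}
t\sum_i|J_i|^2\,\#\{i'\ne i:|\tau_i-\tau_{i'}|<t\}.
\end{equation}
Since $d^2y=|{\bf e}\cdot\hat{\bf n}|\,dS$, the term $t\sum_i|J_i|^2$ gives the main term of Eq.~(\ref{jump}). If $\tau_{i'}$ lies on a different core, the third bound in Eq.~(\ref{abc}), with $\delta=O(t)$, limits the error to $O(t^{3/2}A_\Psi)$. If it lies on the same core, the chord is shorter than $t$. As $K$ has an inner tangent ball of fixed radius at each boundary point, this forces $|{\bf e}\cdot\hat{\bf n}|\lesssim t$, and the error is $O(t^2A_\Psi)$. The cross term with $\int w'$ is $O(t^{3/2}A_\Psi)$ by Cauchy--Schwarz. This proves Eq.~(\ref{jump}).

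\vspace{0.15in}
{\bf Uniformity in the system size}

We now prove
\begin{equation}\label{AV}
\langle A_\Psi\rangle\lesssim V .
\end{equation}
The difficulty is the extensive energy $E$ in Eq.~(\ref{hess}). We cancel it against the energy of the particles that are far from particle 1, in the spirit of \cite{HO}.

For $S\subset\{2,\dots,N\}$, put $m=|S|+1$ and ${\bf u}_S={\bf u}\prod_{j\in S}\chi_j\prod_{j\notin S,\,j\ge2}\eta_j$. Then $\sum_S|{\bf u}_S|^2=|{\bf u}|^2$, and ${\bf u}_S=0$ unless $m=O(1)$. Fix ${\bf r}_1$ and the coordinates in $S$. As a function of the other $N-m$ coordinates, ${\bf u}_S$ is in $H^1$, has the right exchange symmetry, and vanishes when two of these particles overlap. It thus lies in the form domain of their operator $\mathcal H$, which we call $\mathcal H_S$. We use the localisation identities
\begin{equation}
\sum_S|\nabla_j{\bf u}_S|^2=|\nabla_j{\bf u}|^2+\big(|\nabla\chi_j|^2+|\nabla\eta_j|^2\big)|{\bf u}|^2,\qquad
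\sum_{S\ni j}|\nabla_j{\bf u}_S|^2=|\nabla_j(\chi_j{\bf u})|^2 .
\end{equation}
The localisation errors summed over $j$, and the outer interactions of the $m$ selected particles, are $O(|{\bf u}|^2)$. By symmetry, the left side of Eq.~(\ref{hess}) is $N\int[|\nabla{\bf u}|^2+(W-E)|{\bf u}|^2]$. Dropping the trap energy of the particles in $S$ and writing $\mathcal E=E-\mu N$, we obtain
\begin{equation}\label{AI}
A_\Psi\le I_\Psi+O(Q_\Psi),\qquad I_\Psi=N\sum_S\big({\bf u}_S,[\mathcal E-\mathcal H_S-U({\bf r}_1)]{\bf u}_S\big).
\end{equation}
In a ground state, $\mathcal H_S\ge\mathcal E$ and so $I_\Psi\le0$. Eq.~(\ref{AV}) at $T=0$ then follows from Eq.~(\ref{QV}).

For $T>0$, take translates $\theta_\ell$, $\ell\in\mathbb Z^3$, of a function in $C_c^\infty$ with $\sum_\ell\theta_\ell^2=1$. In ${\bf u}_{S\ell}=\theta_\ell({\bf r}_1){\bf u}_S$, the $m$ selected particles lie well inside a cube $B_\ell$ of fixed side, where $U({\bf r}_1)\ge U(\ell)/2-O(1)$. Expand ${\bf u}_{S\ell}$ in the normalised plane waves $e_q$ of $B_\ell^m$ and the eigenstates $\Phi$ of $\mathcal H_S$, with coefficients ${\bf a}_\Psi(S,\ell,q,\Phi)$. Apply the inequality $x\le y+Te^{(x-y)/T}$ with
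\begin{equation}
x=\mathcal E-\mathcal E_\Phi-U(\ell)/2,\qquad y=(3m+3)\,T\ln(1+|q|).
\end{equation}
The factor $e^{\mathcal E/T}$ cancels the Gibbs weight of $\Psi$, and therefore
\begin{equation}\label{kms}
\langle I_\Psi\rangle\le O(V)+\Big\langle N\sum_{S,\ell,q,\Phi}y\,|{\bf a}_\Psi|^2\Big\rangle+\frac T\Xi\sum_NN\sum_{S,\ell,q,\Phi}\frac{e^{-\mathcal E_\Phi/T-U(\ell)/2T}}{(1+|q|)^{3m+3}}\sum_\Psi|{\bf a}_\Psi|^2 .
\end{equation}

Consider the last term. An integration by parts in ${\bf r}_1$ shows that, for any $N$-body state $\Psi$ in the form domain, $|{\bf a}_\Psi|\lesssim(1+|q|)\|1_{B_\ell^m}\Psi\|$. The cube holds $O(1)$ particles, so symmetry gives $\|1_{B_\ell^m}\Psi\|^2\lesssim\|\Psi\|^2(N-m)!/N!$. By Bessel's inequality, the sum over the $N$-body eigenstates obeys
\begin{equation}
\sum_\Psi|{\bf a}_\Psi|^2\lesssim(1+|q|)^2\,\frac{(N-m)!}{N!}.
\end{equation}
There are $\binom{N-1}{m-1}$ sets $S$ for each $m$, and $N\binom{N-1}{m-1}(N-m)!/N!\le1$. The sum over $N$ and $\Phi$ then gives $\Xi$, the sum over the $3m$-dimensional lattice of $q$ converges, and the sum over $\ell$ is $O(V)$. The last term of Eq.~(\ref{kms}) is thus $O(V)$.

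For the logarithmic term, we shift the selected coordinates by $t$ along one axis at a time. For ${\bf r}_1$, Eqs.~(\ref{abc}) and (\ref{jump}) and the bounded gradients of the cutoffs give $N\sum_{S,\ell}\|(T_t-1){\bf u}_{S\ell}\|^2\lesssim tA_\Psi$. For the shift $T^{(j)}_t$ of ${\bf r}_j$, the jump decomposition with a single core gives
\begin{equation}
\sum_{S\ni j}\sum_\ell\|(T_t^{(j)}-1){\bf u}_{S\ell}\|^2=\|(T_t^{(j)}-1)\chi_j{\bf u}\|^2\lesssim t\big(\|\chi_j{\bf u}\|^2+\|\nabla_j(\chi_j{\bf u})\|^2\big),
\end{equation}
and the sum over $j$ is $\lesssim tA_\Psi/N$. Integrating these bounds against $t^{-3/2}dt$ over $(0,t_0)$ yields $N\sum|q|^{1/2}|{\bf a}_\Psi|^2\lesssim A_\Psi$. For any $\varepsilon>0$ we have $y\le\varepsilon|q|^{1/2}+c_\varepsilon$, and $N\sum|{\bf a}_\Psi|^2=N\|{\bf u}\|^2\le Q_\Psi$. A small enough $\varepsilon$ gives $\langle I_\Psi\rangle\le\frac12\langle A_\Psi\rangle+O(V)$. Since $\langle A_\Psi\rangle$ is finite, Eq.~(\ref{AI}) proves Eq.~(\ref{AV}).

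\vspace{0.15in}
{\bf Large momentum distribution}

By the definition of the contact matrix,
\begin{equation}\label{cs}
\Big\langle N\sum_j\int d{\bf r}_2\cdots d{\bf r}_N\,|s_j|^2\Big\rangle dS=\frac{\mathcal C(\hat{\bf n})}{8\pi^2}\,d\hat{\bf n}.
\end{equation}
Eqs.~(\ref{abc}) and (\ref{AV}) thus give ${\rm Tr}\,C\lesssim V$. Put $g(t)=\gamma(t{\bf e})$ and ${\bf e}'={\bf e}$. By Plancherel's theorem, the average of the left side of Eq.~(\ref{jump}) is $2[g''(t)-g''(0)]$. Hence
\begin{equation}
g''(t)-g''(0)=\frac{t}{16\pi^2}\int d\hat{\bf n}\,\mathcal C(\hat{\bf n})|{\bf e}\cdot\hat{\bf n}|^3+O(Vt^{3/2}).
\end{equation}
Integrating twice gives Eq.~(\ref{cusp}) for $z\le t_0$. For $z>t_0$, each term of Eq.~(\ref{cusp}) is separately $O(Vz^{7/2})$.

Write $f({\bf k})=\int d{\bf z}\,\tilde f({\bf z})\cos({\bf k}\cdot{\bf z})$ with $\tilde f$ even. Then $\int f({\bf k}/\Lambda)\,n\,d{\bf k}/(2\pi)^3=\int d{\bf z}\,\tilde f({\bf z})\gamma({\bf z}/\Lambda)$. The function $\tilde f$ decays rapidly and all its moments vanish, so the polynomial part of Eq.~(\ref{cusp}) drops out. The fourth derivative of $|t|^3$ is $12\delta(t)$, which gives
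\begin{equation}
\int d{\bf z}\,\tilde f({\bf z})|{\bf z}\cdot\hat{\bf n}|^3=\frac{12}\pi\int_0^\infty dq\,\frac{f(q\hat{\bf n})}{q^4}.
\end{equation}
This yields Eq.~(\ref{tail}).

To obtain Eq.~(\ref{fringe}), take one eigenstate. As a distribution, $\nabla_1^2\Psi=1_D\,\nabla_1\cdot{\bf u}+\sum_js_j\,\delta_{\partial K}({\bf r}_{1j})$. Its Fourier transform in ${\bf r}_1$ is
\begin{equation}
-k^2\hat\Psi=\widehat{1_D\nabla_1\cdot{\bf u}}+\sum_je^{-i{\bf k}\cdot{\bf r}_j}\hat s_j({\bf k}),\qquad \hat s_j({\bf k})=\int dS\,e^{-i{\bf k}\cdot{\bf r}}s_j({\bf r}),
\end{equation}
where ${\bf r}_2,\dots,{\bf r}_N$ are held fixed. Use the seminorm whose square is $\limsup_{\Lambda\to\infty}\Lambda^{-1}\int_{k<\Lambda}d{\bf k}\int d{\bf r}_2\cdots d{\bf r}_N|\cdot|^2$. The first term is square integrable and has seminorm zero. The others satisfy $\Lambda^{-1}\int_{k<\Lambda}|\hat s_j|^2d{\bf k}\lesssim\int|s_j|^2dS$ (\cite{Hormander}, Theorem 7.1.26). Also, $\mathcal C$ and $\mathcal D$ depend continuously in $L^1$ on $s_j\in L^2$. By Cauchy--Schwarz, it therefore suffices to treat $s_j$ that are smooth and compactly supported in all variables. Stationary phase then gives, with ${\bf r}={\bf r}(\hat{\bf k})$,
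\begin{equation}
\hat s_j({\bf k})=\frac{2\pi i}{k\sqrt\kappa}\Big[e^{-ikh}s_j({\bf r})-e^{ikh}s_j(-{\bf r})\Big]+O(k^{-2}).
\end{equation}
In $k^4n=N\int|k^2\hat\Psi|^2$, the leading terms with $j\ne j'$ contain $e^{i{\bf k}\cdot{\bf r}_{jj'}}$ and decay rapidly after integration over ${\bf r}_j$. The terms with $j=j'$ give $\mathcal C/k^2$ and an interference term. For the true slopes, exchange symmetry gives $s(-\hat{\bf n};{\bf R})=\pm s(\hat{\bf n};{\bf R})$, and the two touching configurations have centres of mass ${\bf r}_j\pm{\bf r}/2$. The interference term is therefore $\mp{\rm Re}[\mathcal De^{2ikh}]/k^2$. Finally, the mean of $|\rho|$ is $\lesssim NA_\Psi$ for all $\Lambda\ge1$, so dominated convergence extends Eq.~(\ref{fringe}) to the ensemble.

\vspace{0.15in}
{\bf Adiabatic relation}

Let $K_\epsilon$ have support function $h+\epsilon\phi$. We may take $\epsilon\downarrow0$, since the other sign corresponds to $\phi\to-\phi$. The body $K_\epsilon$ lies between the dilates $(1\pm O(\epsilon))K$. Scaling and the min--max principle then show that each ordered eigenvalue obeys
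\begin{equation}\label{lip}
|E_\epsilon-E|\lesssim\epsilon\,(|E|+N),
\end{equation}
where constants may now depend on $\phi$. Take orthonormal eigenfunctions for the eigenvalues that tend to a given level $E$. They are bounded in $H^1$ and confined by the trap. Along a subsequence of any sequence $\epsilon\to0$, they therefore converge in $L^2$ to an orthonormal basis of that level. Let $\Psi_\epsilon\to\Psi$ be one of them.

On all of $\mathbb R^{3N}$ we have $(-\nabla^2+W-E)\Psi=-\sum_{i\ne j}s_{ij}\delta_{\partial K}({\bf r}_{ij})$, where $s_{ij}$ is the slope for the pair $(i,j)$. The same equation holds for $\Psi_\epsilon$ with $K_\epsilon$. Pairing each equation with the other function and subtracting gives
\begin{equation}\label{green}
(E_\epsilon-E)(\Psi,\Psi_\epsilon)=N(N-1)\int d{\bf r}_2\cdots d{\bf r}_N\Big[\int_{\partial K_\epsilon}dS\,\Psi^*s_\epsilon-\int_{\partial K}dS\,s^*\Psi_\epsilon\Big].
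\end{equation}
We identify the two surfaces radially. A point ${\bf r}\in\partial K$ corresponds to $[1+\epsilon\phi/h+o(\epsilon)]{\bf r}\in\partial K_\epsilon$. Write $\phi_\pm=\max(\pm\phi,0)$.

For $\lambda\ge1$, $\Psi|_{{\bf r}_{12}=\lambda{\bf r}}=\int_1^\lambda{\bf r}\cdot{\bf u}_2(\lambda')\,d\lambda'$. The map $\lambda\mapsto{\bf u}_2(\lambda)$ is continuous in $L^2$ at fixed ${\bf r}_1$, because ${\bf u}$ is $H^1$ in ${\bf r}_2$. Since translations of the pair are strongly continuous, the same holds at fixed ${\bf r}_2$ or at fixed centre of mass. Hence
\begin{equation}\label{strong}
\epsilon^{-1}\Psi|_{\partial K_\epsilon}\to\phi_+s\quad\text{strongly in }L^2 .
\end{equation}

The first bound in Eq.~(\ref{abc}) holds for $\Psi_\epsilon$ uniformly in small $\epsilon$. Thus $s_\epsilon$ and $\epsilon^{-1}\Psi_\epsilon|_{\partial K}$ are bounded in $L^2$. Near a configuration in which only particles 1 and 2 touch, the boundary is smooth, and local elliptic estimates give $\Psi_\epsilon\to\Psi$ in $C^1$ up to the flattened boundary. Where another pair strictly overlaps, all these functions vanish for small $\epsilon$. The remaining configurations have surface measure zero. So $s_\epsilon\to s$ and $\epsilon^{-1}\Psi_\epsilon|_{\partial K}\to\phi_-s$ almost everywhere, and hence weakly in $L^2$. Dividing Eq.~(\ref{green}) by $\epsilon$ gives
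\begin{equation}
\frac{E_\epsilon-E}\epsilon\to N(N-1)\int d{\bf R}\int_{\partial K}dS\,\phi\,|s|^2 .
\end{equation}
The sum of the right side over a level is a trace, so it does not depend on the subsequence. With Eq.~(\ref{cs}), this proves Eq.~(\ref{adia}) for a nondegenerate ground state. For $T>0$, Eqs.~(\ref{Q}) and (\ref{lip}) justify differentiating $\Xi$ level by level, which gives Eq.~(\ref{adia}) for $\Omega=-T\ln\Xi$.

\vspace{0.15in}
{\bf Pair condensate}

Regard $[p_\Psi N(N-1)]^{1/2}\Psi$, with $p_\Psi$ the ensemble weight, as a function of $({\bf r}_1,{\bf r}_2)$. Its values lie in the Hilbert space of the other coordinates and the ensemble label. Its Schmidt decomposition is $\sum_\nu N_\nu^{1/2}\varphi_\nu({\bf r}_1,{\bf r}_2)\,\xi_\nu$, with orthonormal $\xi_\nu$. By the argument leading to Eq.~(\ref{strong}), the slope is the $L^2$ limit of $\Psi|_{{\bf r}_{12}=(1+\epsilon){\bf r}}/(\epsilon h)$ at fixed centre of mass. Eqs.~(\ref{abc}) and (\ref{AV}) dominate the sum over the ensemble. Taking the slope therefore commutes with projection onto each $\xi_\nu$, and the slope lies in their closed span. Parseval's identity in Eq.~(\ref{C}) gives Eq.~(\ref{gap}).

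\end{document}
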